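# The Gap to Capacity of Multidimensional BICM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized mutual information (GMI) of bit-interleaved coded modulation (BICM) on the Gaussian channel is optimized over all $N$-dimensional alphabets, all labelings, and all independent bit probabilities bounded away from 0 and 1. At every positive signal-to-noise ratio (SNR), the smallest gap to capacity per dimension is shown to be of exact order $\sqrt{(\log N)/N}$. The number of constellation points is unrestricted. The converse rests on a structural result: every constellation whose GMI is close to capacity has a jump in its minimum mean-square error (MMSE), even though its labels need not be decodable. The order is attained by unions of rotated hypercubes, which at low SNR give a much smaller constant than reliable block codes.

## I. Introduction

BICM [1], [2] connects a binary code to a nonbinary constellation through a demapper that treats each label bit separately. For independent bits, its standard achievable rate is the sum of the bitwise mutual informations, known as the BICM-GMI [3]. The purpose of signal shaping is to bring this rate close to the channel capacity.

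Shaping acts on the positions of the points, on their labels, and on the bit probabilities [4]. Agrell and Alvarado [5] settled the design problem to first order at vanishing SNR: the optimal constellations are the zero-mean linear projections of hypercubes. At positive SNR, the gap is being reduced by numerical optimization of ever larger constellations in ever more dimensions [6], [7]. This raises the question of how fast the gap can vanish.

For a symbolwise receiver, one dimension suffices, and the gap decays exponentially in the number of points [8]. For BICM, a good block code of length $N$ can serve as the constellation, and [9] then gives a gap of $O(\sqrt{(\log N)/N})$ per dimension. Coding converses give no matching bound, because the demapper need not recover the label. To our knowledge, no published lower bound on the total gap grows with $N$. The closest result is due to Kochman, Ordentlich, and Polyanskiy [10]. They proved an $\Omega(N^{-1/2})$ redundancy for the Hamming distortion of a binary source sent over a binary symmetric channel with bandwidth expansion. We use their idea that a good scheme must also work at nearby noise levels.

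In this paper, the order $\sqrt{(\log N)/N}$ is proved to be optimal at every SNR (Theorems 12 and 13). The main step is the MMSE jump (Theorem 11), which is known for reliably decodable codes [11], [12]. We show that a near-capacity constellation without such a jump must be close to a projected hypercube, and that this leads to a contradiction. The argument can be viewed as a robust counterpart, in our setting, of the fact that two exponential-family conditionals force a bilinear interaction [13].

## II. Preliminaries

### A. Notation

Logarithms are natural. The Euclidean and Frobenius norms are written $\|\cdot\|$, and the operator norm $\|\cdot\|_{\rm op}$. The columns of a matrix $A$ are $a_k$. Projections are orthogonal. Relative entropy is $D$, binary entropy is $h_2$, and the quadratic Wasserstein distance is $\mathcal W$.

A *sign* is a $\{-1,1\}$-valued random variable. The divergence between signs with means $a$ and $b$ is $d(a\|b)$, and $d(a\|b)\ge(a-b)^2/2$ by Pinsker's inequality. The law of independent signs with mean vector $r$ is $Q_r$.

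The SNR $s>0$ and a number $\beta\in(0,1/2]$ are fixed throughout. Positive constants $c$ depend only on $s$, $\beta$, and their subscripts, and may change from line to line. We set
$$C=\tfrac12\log(1+s),\qquad \rho=\frac{s}{1+s},\qquad \gamma=\mathcal N(0,(1+s)I_N).$$

### B. System Model

**Definition 1 (Constellation).** An $N$-dimensional constellation consists of any finite number of independent signs $B=(B_1,\dots,B_m)$ with $\beta\le P(B_k=1)\le1-\beta$, and a map $f:\{-1,1\}^m\to\mathbb R^N$ such that $X=f(B)$ satisfies $E\|X\|^2\le Ns$.

The map $f$ specifies both the alphabet and the labeling, and need not be injective. Pure geometrical shaping is the case $\beta=1/2$. The channel output is $Y=X+Z$, where $Z\sim\mathcal N(0,I_N)$ is independent of $B$.

**Definition 2 (GMI and gap).** The BICM-GMI and the total gap to capacity are
$$F=\sum_{k=1}^m I(B_k;Y),\qquad \Delta_N=NC-\sup F,$$
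where the supremum is over all $N$-dimensional constellations.

Write
$$\pi=EB,\quad q=E[B|Y],\quad L_k=\operatorname{artanh}q_k,\quad v_k=1-q_k^2,\quad \hat x=E[X|Y].$$
By Pinsker's inequality and the independence of the bits,
$$E\|q-\pi\|^2\le2F\le2I(B;Y)\le2NC. \tag{1}$$
Since $|\pi_k|\le1-2\beta$, it follows that
$$E\,\#\{k:|q_k|>1-\beta\}\le cN. \tag{2}$$
The MMSE is $E\|X-\hat x\|^2$. By orthogonality,
$$E\|X-\hat x\|^2+E\|\hat x-\rho Y\|^2=E\|X-\rho Y\|^2\le\rho N. \tag{3}$$
The demapping loss is $T=I(B;Y)-F=E\,D(P_{B|Y}\|Q_q)$. For any $\Theta$ jointly distributed with $(B,Y)$, put
$$T_\Theta=E\,D(P_{B|Y,\Theta}\|Q_q)=T+I(B;\Theta|Y).$$

### C. Gaussian Tools

The following standard facts are used.

**(G1)** If $G$ is standard Gaussian and independent of $(U,\mathcal F)$, then
$$\tfrac{d}{dt}I(U;\sqrt tU+G|\mathcal F)=\tfrac12\operatorname{mmse}(U|\sqrt tU+G,\mathcal F),$$
and this derivative is nonincreasing [14]. Hence
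$$\operatorname{mmse}(U|U+G,\mathcal F)\le2I(U;U+G|\mathcal F)\le\operatorname{mmse}(U|\mathcal F).$$

**(G2)** Differentiation gives $\nabla\log p_Y(y)=\hat x(y)-y$. The Jacobian of $\hat x$ is $\Sigma(y)=\operatorname{Cov}(X|Y=y)$.

**(G3)** For a law $P$ on $\mathbb R^N$ with a smooth positive density, the inequalities of Talagrand [15] and Gross [16] state that
$$\frac{\mathcal W(P,\gamma)^2}{2(1+s)}\le D(P\|\gamma)\le\frac{1+s}2\int\Big\|\nabla\log\frac{dP}{d\gamma}\Big\|^2dP.$$

**(G4)** If $Z,Z'$ are jointly Gaussian standard vectors with cross-covariance $\lambda I$, where $0\le\lambda\le1$, the Hermite expansion gives
$$E\|g(Z)-g(Z')\|^2\ge2(1-\lambda)E\|g(Z)-Eg(Z)\|^2.$$

**(G5)** If a sum of two independent real random variables is Gaussian, each summand is Gaussian or constant (Cramér [17]).

### D. A Sequential Coupling

The next construction is Marton's sequential coupling [18], with a small independent component added.

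**Definition 3 ($\delta$-coupling).** Let $r\in[-1,1]^m$ and an ordering of the bits be measurable with respect to a $\sigma$-field $\mathcal F$. Let $p_k$ be the conditional mean of $B_k$ given $\mathcal F$ and the earlier bits. Draw the pairs $(B_k,\tilde B_k)$ in order, as signs with means $p_k$ and $r_k$. Each pair is maximally coupled with probability $1-\delta$ and independent with probability $\delta$.

Given $\mathcal F$, the vector $B$ has its original law and $\tilde B$ has law $Q_r$. By the chain rule,
$$\kappa:=E\,D(P_{B|\mathcal F}\|Q_r)=\sum_kE\,d(p_k\|r_k)\ge\tfrac12E\|p-r\|^2. \tag{4}$$

**Lemma 1.** Let the $N\times m$ matrix $H$ and the vector $\nu$ be $\mathcal F$-measurable, with $\|H\|_{\rm op}\le R$. Put $\sigma=E\|H\|^2$ and $e=6R\sqrt{\kappa\sigma}+11R^2\kappa$. Then
$$E\|H(B-r)\|^2\le E\sum_k(1-r_k^2)\|h_k\|^2+e, \tag{5}$$
$$E\|H(B-r)+\nu\|^2\ge E\sum_k(1-r_k^2)\|h_k\|^2-e, \tag{6}$$
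$$E\|H(B-\tilde B)\|^2\le8\delta\sigma+e. \tag{7}$$

*Proof:* See the Appendix. ∎

Since $\sigma\le R^2N$, we have $e=o(N)$ whenever $R$ is fixed and $\kappa=o(N)$.

The *basic* $\delta$-coupling is the one with $\mathcal F$ generated by $Y$, with $r=q$, and with the natural order.

**Lemma 2.** Let $0<\delta\le1/2$. Let $(B,\tilde B)$ be a $\delta$-coupling with $\mathcal F$ generated by $(Y,\Theta)$ and $r=q$. Using fresh randomness, draw $B^\circ$ from the conditional law of the label given $(\tilde B,Y)$ under the basic $\delta$-coupling. Then
$$E\|f(B)-f(B^\circ)\|^2\le c(\delta N+T_\Theta/\delta).$$

*Proof:* See the Appendix. ∎

**Corollary 3.** For every $\Theta$, there is an $X^\circ$ whose law given $(Y,\Theta)$ is $P_{X|Y}$ and such that
$$E\|E[X|Y,\Theta]-\hat x\|^2\le E\|X-X^\circ\|^2\le c\sqrt{N(T_\Theta+1)}.$$

*Proof:* The first inequality is Jensen's. For the second, apply Lemma 2 with $\delta=\sqrt{(T_\Theta+1)/N}$. If this number exceeds $1/2$, use a conditionally independent copy of $X$ and (3). ∎

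## III. BICM Near Capacity

### A. Gaussian-Like Sequences

**Definition 4.** A sequence of constellations with $N\to\infty$ is *Gaussian-like* if
$$F\ge NC-o(N)\quad\text{and}\quad E\|X-\hat x\|^2\ge\rho N-o(N).$$

We will show that no such sequence exists. One is assumed given up to and including Theorem 10. Write $U\approx U'$ for $E\|U-U'\|^2=o(N)$. Auxiliary parameters are held fixed in $o(N)$ terms unless stated otherwise. By (1) and (3),
$$T=o(N),\qquad \hat x\approx\rho Y. \tag{8}$$

The first lemma says that a feature of the label that is nearly determined by the output carries almost no information.

**Lemma 4.** If $\Theta-B-Y$ is a Markov chain, then
$$I(B;\Theta)-I(B;\Theta|Y)\le E\,D(P_{Y|\Theta}\|\gamma)\le c\sqrt{N\,I(B;\Theta|Y)}+o(N).$$

*Proof:* The left side equals $I(\Theta;Y)$, which gives the first inequality. By (G2) and (G3), the middle term is at most $\frac{1+s}2E\|E[X|Y,\Theta]-\rho Y\|^2$. Now use Corollary 3 and (8). ∎

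We also need a second output. For $0<\eta<1$, let $\lambda=(1-\eta)/(1+\eta)$ and
$$Y'=X+\lambda Z+\sqrt{1-\lambda^2}\,Z_0,$$
where $Z_0$ is an independent standard Gaussian vector. The law of $(B,Y,Y')$ is symmetric in $Y$ and $Y'$, and $E\|Y-Y'\|^2\le4\eta N$. Given $Y$, observing $Y'$ is equivalent to observing
$$W=\frac{Y'-\lambda Y}{\sqrt{1-\lambda^2}}=\sqrt\eta\,X+Z_0.$$
Therefore, by (G1),
$$I(B;Y'|Y)\le\tfrac\eta2E\|X-\hat x\|^2. \tag{9}$$

**Lemma 5.** For every projection $\Pi=\Pi(Y)$,
$$E\|\Pi(X-\hat x)\|^2\le\rho\,E\operatorname{rank}\Pi+o(N).$$

*Proof:* Apply Corollary 3 with $Y'$ as the output and $\Theta=Y$. By (8) and (9), both $X-X^\circ$ and $\hat x(Y)-\hat x(Y')$ have mean square at most $c\sqrt\eta N+o(N)$. Hence
$$E\|\Pi(X-\hat x(Y))\|^2\le E\operatorname{tr}(\Pi\Sigma(Y'))+c\eta^{1/4}N+o(N).$$
Gaussian integration by parts in $Z_0$, with (G2), gives
$$\sqrt{1-\lambda^2}\;E\operatorname{tr}\big(\Pi(\Sigma(Y')-\rho I)\big)=E\langle\Pi Z_0,\hat x(Y')-\rho Y'\rangle.$$
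The right side is $o(N)$ by (8). Let $N\to\infty$ and then $\eta\to0$. ∎

### B. Local Hypercubes

Let $S$ be a uniformly random subset of $\{1,\dots,m\}$, independent of $(B,Z)$.

**Lemma 6.** We have $\operatorname{mmse}(X|Y,B_S,S)\le\rho N/2+o(N)$.

*Proof:* Let $Y_t=\sqrt tX+Z$, $I(t)=I(B;Y_t)$, and $I_1(t)=I(B;Y_t|B_S,S)$. The bits are independent, and $S^c$ has the same law as $S$. Thus
$$I(t)-I_1(t)=I(B_S;Y_t|S)\le I(B_S;Y_t|B_{S^c},S)=I_1(t).$$
Also $I(B_S;Y|S)\ge F/2$, so $I_1(1)\le(I(1)+T)/2$. It follows that
$$I_1(1)-I_1(1-\eta)\le\tfrac12\big(I(1)-I(1-\eta)+T\big).$$
By (G1) and the linear estimation bound,
$$\operatorname{mmse}(X|Y,B_S,S)\le\frac{Ns}{2(1+(1-\eta)s)}+\frac T\eta.$$
Let $N\to\infty$ and then $\eta\to0$. ∎

**Theorem 7.** There is a matrix $A=A(Y)$ with $\sum_kv_ka_ka_k^{\mathsf T}\preceq I$ and the following two properties. First, for every $H=H(Y)$ whose operator norm is bounded by a constant,
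$$E\|X-\hat x-H(B-q)\|^2=E\sum_kv_k\|a_k-h_k\|^2+o(N). \tag{10}$$
Second,
$$\omega(J):=\limsup_N\frac1NE\sum_{k:|L_k|>J}v_k\|a_k\|^2\longrightarrow0\quad\text{as }J\to\infty. \tag{11}$$

*Proof:* Take $\delta=\sqrt{(T+1)/N}$, which tends to zero. Under the basic coupling, define $g(\tilde B)=E[X|\tilde B,Y]$, where the dependence on $Y$ is suppressed. By Lemma 2 and Jensen's inequality, $f(B)\approx g(\tilde B)$ under every $\delta$-coupling of that lemma with $T_\Theta=T$.

Take $\Theta=S$ and order the bits in $S$ first. Run the coupling through $S$, and then complete it twice, independently. This yields $(B,\tilde B)$ and $(B',\tilde B')$, where $B$ and $B'$ are independent posterior samples given $(Y,B_S,S)$. By Lemma 6,
$$E\|g(\tilde B)-g(\tilde B')\|^2\le\rho N+o(N). \tag{12}$$

Expand $g$ in the orthonormal basis $\prod_{k\in U}(\tilde B_k-q_k)/\sqrt{v_k}$ of $L^2(Q_q)$, indexed by sets $U$. Let $w_j$ be the expected total squared norm of the coefficients with $|U|=j$. The left side of (12) equals
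$$2\sum_{j\ge1}(1-2^{-j})w_j\ge w_1+\tfrac32\sum_{j\ge2}w_j.$$
On the other hand, $\sum_{j\ge1}w_j=E\|g(\tilde B)-\hat x\|^2=\rho N+o(N)$. Hence $\sum_{j\ge2}w_j=o(N)$. The terms of degree one therefore give, under the basic coupling,
$$X-\hat x\approx A(\tilde B-q). \tag{13}$$

Let $\Pi$ project onto the eigenspaces of $\sum_kv_ka_ka_k^{\mathsf T}$ with eigenvalues above 1. By (13) and Lemma 5,
$$E\operatorname{rank}\Pi\le E\|\Pi A(\tilde B-q)\|^2\le\rho\,E\operatorname{rank}\Pi+o(N).$$
Since $\rho<1$, all these terms are $o(N)$. Replacing $A$ by $(I-\Pi)A$ preserves (13) and gives the matrix inequality.

By (7), $H(B-\tilde B)\approx0$. Together with (13), this proves (10).

For (11), let $\Theta=(\tilde B_k:|L_k|>J)$. For large $J$, (2) bounds the entropy of $\Theta$ given $Y$, and hence $I(B;\Theta|Y)$, by $cN\,h_2((1-\tanh J)/2)$. By (13),
$$E\|E[X|Y,\Theta]-\hat x\|^2=E\sum_{k:|L_k|>J}v_k\|a_k\|^2+o(N).$$
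Corollary 3 completes the proof. ∎

Let $A^J$ be $A$ with the columns for which $|L_k|>J$ set to zero. Then
$$\|A^J\|_{\rm op}\le\cosh J,\qquad E\|X-\hat x-A^J(B-q)\|^2\le\omega(J)N+o(N). \tag{14}$$

### C. Changing the Noise

Theorem 7 associates a projected hypercube with each output. We now show that it hardly depends on the noise.

A nonnegative quantity is called *negligible* if its ratio to $\eta N$ has upper limit zero when first $N\to\infty$, then $\eta\to0$, and then $J\to\infty$. Put
$$q^*=E[B|Y,Y'],\qquad L_k^*=\operatorname{artanh}q_k^*,\qquad T^*=E\,D(P_{B|Y,Y'}\|Q_{q^*}).$$
With $H=A^J$, define
$$\theta=\sqrt\eta\,H^{\mathsf T}(W-\sqrt\eta\,\hat x)=\theta^0+\theta^1,$$
where $\theta^0=\sqrt\eta\,H^{\mathsf T}Z_0$ and $\theta^1=\eta H^{\mathsf T}(X-\hat x)$. Let $\bar q_k=\tanh(L_k+\theta_k)$. By (14),
$$E\|\theta^1\|^2\le c_J\eta^2N,\qquad E\sum_k|\theta_k^0|^j\le c_J\eta^{j/2}N\quad(j=2,3,4). \tag{15}$$

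**Lemma 8.** Both $T^*$ and $E\|q^*-\bar q\|^2$ are negligible.

*Proof:* Let $\Lambda_k(u)=\log\cosh(L_k+u)-\log\cosh L_k-q_ku$. The vector $\bar q$ is a function of $(Y,Y')$. Expanding $E\,D(P_{B|Y,Y'}\|Q_{\bar q})$ in two ways gives
$$T^*+\sum_kE\,d(q_k^*\|\bar q_k)=T+I(B;Y'|Y)-E\langle\theta,B-q\rangle+E\sum_k\Lambda_k(\theta_k). \tag{16}$$
Here $E\langle\theta,B-q\rangle=\eta E\langle X-\hat x,H(B-q)\rangle$. Since $0\le\Lambda_k''\le1$ and $|\Lambda_k'''|\le1$,
$$\Lambda_k(\theta_k)\le\tfrac12v_k(\theta_k^0)^2+\tfrac16|\theta_k^0|^3+|\theta_k^0\theta_k^1|+\tfrac12(\theta_k^1)^2.$$
By (15) and (6), the last term of (16) is at most
$$\tfrac\eta2E\|H(B-q)\|^2+c_J\eta^{3/2}N+o(N).$$
Using (9) and completing the square, we bound the right side of (16) by
$$\tfrac\eta2E\|X-\hat x-H(B-q)\|^2+c_J\eta^{3/2}N+o(N).$$
This is negligible by (11) and (14). ∎

For $R,\ell\ge1$, define the cutoff
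$$\phi(a,L)=a\big(1-\|a\|/R-|L|/\ell\big)_+,$$
and let $\Phi(Y)$ have columns $\phi(a_k,L_k)$. The function $\phi$ is bounded in norm by $R$ and is 1-Lipschitz in $a$. We have $\sum_kv_k\|a_k\|^2\le N$, and $v_k\ge\beta$ when $|q_k|\le1-\beta$. With (2), this gives
$$E\|\Phi\|^2\le E\sum_{k:\|a_k\|\le R}\|a_k\|^2\le cR^2N. \tag{17}$$

**Theorem 9.** With a constant $c$ independent of $R$ and $\ell$,
$$E\|\Phi-E[\Phi|B]\|^2\le cR^4\ell^{-2}N+o(N).$$

*Proof:* A prime marks a quantity computed with $Y$ and $Y'$ interchanged. Let $\Phi_*$ and $\Phi_*'$ have columns $\phi(a_k,L_k^*)$ and $\phi(a_k',L_k^*)$.

*Step 1: Comparing $\Phi$ with $\Phi_*$.* The map $u\mapsto\min(|\operatorname{artanh}u|,\ell)$ has Lipschitz constant $\cosh^2\ell$. Passing through $L_k+\theta_k$ gives
$$\|\phi(a_k,L_k)-\phi(a_k,L_k^*)\|\le\|a_k\|\,\mathbf 1_{\{\|a_k\|\le R\}}\Big(\frac{|\theta_k|}\ell+\cosh^2\!\ell\;|\bar q_k-q_k^*|\Big).$$
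We have $E[(\theta_k^0)^2|Y]\le\eta\|a_k\|^2$. Thus (15), (17), and Lemma 8 yield
$$E\|\Phi-\Phi_*\|^2\le c\eta R^4\ell^{-2}N+\text{negligible}. \tag{18}$$
By symmetry, the same bound holds for $\Phi'-\Phi_*'$.

*Step 2: Comparing $\Phi_*$ with $\Phi_*'$.* Columns with $|L_k^*|>\ell$ vanish in both matrices. Let
$$\mathcal G=\{k:|L_k^*|\le\ell,\ |L_k|\le\ell+1,\ |L_k'|\le\ell+1\}.$$
If $|L_k^*|\le\ell$ and $|L_k|>\ell+1$, then $|\theta_k^0|\ge1/4$, or $|\theta_k^1|\ge1/4$, or $|\bar q_k-q_k^*|\ge c_\ell$. The expected number of such indices is negligible by Markov's inequality, (15) with $j=4$, and Lemma 8. The same holds for $L_k'$. Hence the columns outside $\mathcal G$ make a negligible contribution.

Let $M$ have columns $a_k-a_k'$ for $k\in\mathcal G$, and zero columns otherwise. Then $\|M\|_{\rm op}\le2\cosh(\ell+1)$. Let $\mathcal F$ be generated by $(Y,Y',B_{\mathcal G^c})$. Put $r_k=q_k^*$ on $\mathcal G$ and $r_k=B_k$ elsewhere. The chain rule gives $\kappa\le T^*$ in (4).

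For any $J_0\ge\ell+1$, subtract the approximations (14) at $Y$ and at $Y'$. For some $\mathcal F$-measurable $\nu$, this yields
$$E\|M(B-r)+\nu\|^2\le4\omega(J_0)N+o(N).$$
On $\mathcal G$ we have $1-r_k^2\ge\cosh^{-2}\ell$. Applying (6) and absorbing its square-root term gives
$$E\|M\|^2\le c_\ell\big(T^*+\omega(J_0)N\big)+o(N).$$
Neither $M$ nor $T^*$ depends on $J_0$, so the term $\omega(J_0)N$ can be dropped by (11). Thus $E\|M\|^2$ is negligible. Since $\phi$ is 1-Lipschitz in $a$, so is $E\|\Phi_*-\Phi_*'\|^2$.

*Step 3.* The bound (18) now holds for $E\|\Phi-\Phi'\|^2$. By (G4), applied given $B$, this quantity is at least $2\eta E\|\Phi-E[\Phi|B]\|^2$. Divide by $\eta N$ and take the three limits. ∎

### D. A Global Hypercube

**Theorem 10.** There is a $\Theta$ such that $\Theta-B-Y$ is a Markov chain and
$$I(B;\Theta)=o(N),\qquad E\,D(P_{Y|\Theta}\|\gamma)=o(N),\qquad X\approx H(\Theta)B+\mu(\Theta)$$
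for some matrix $H(\Theta)$ and vector $\mu(\Theta)$.

*Proof:* We first fix the matrix and then the translation.

Let $\Psi$ be $\Phi$ with its singular values truncated at $R^2$. This operation is the nearest-point map onto an operator-norm ball, so it is 1-Lipschitz. Theorem 9 therefore holds for $\Psi$ as well.

We can write $\Psi=K\Phi$, where $0\preceq K\preceq I$ and $\operatorname{rank}(I-K)\le\|\Phi\|^2/R^4$. Then
$$X-\hat x-\Psi(B-q)=(I-K)(X-\hat x)+K\big(X-\hat x-\Phi(B-q)\big).$$
Bound the first term by Lemma 5 and (17). Since $\|\Phi\|_{\rm op}\le\cosh\ell$, the second is bounded by (10). For every $J$, we get
$$\limsup_N\frac{E\|X-\hat x-\Psi(B-q)\|^2}N\le\frac c{R^2}+2\omega(J)+2\Big(\frac{\cosh J}R+\frac J\ell\Big)^2. \tag{19}$$

Let $\bar\Psi=E[\Psi|B]$ and $\Theta_1=\bar\Psi+G_1$, where $G_1$ is an independent standard Gaussian matrix. Put $H=E[\bar\Psi|\Theta_1]$, so that $\|H\|_{\rm op}\le R^2$. By (G1),
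$$I(B;\Theta_1|Y)\le\tfrac12E\|\bar\Psi-\Psi\|^2,\qquad E\|\bar\Psi-H\|^2\le2I(B;\Theta_1).$$
Fix $R$, and let $N\to\infty$ and then $\ell\to\infty$. Theorem 9 and Lemma 4 show that $I(B;\Theta_1)/N$ and $E\|\Psi-H\|^2/N$ tend to zero. So does $E\|(\Psi-H)(B-q)\|^2/N$, by (5) with $\kappa=T_{\Theta_1}$.

The right side of (19) becomes arbitrarily small when $J$, $R$, and $\ell$ are chosen large in this order. Letting these parameters grow sufficiently slowly with $N$, we obtain
$$I(B;\Theta_1)=o(N),\qquad X-HB\approx\hat x-Hq. \tag{20}$$

The vector $U=X-HB$ is a function of $(B,\Theta_1)$, and by (20) it is close to a function of $(Y,\Theta_1)$. Let $\Theta_2=U+G_2$ with fresh standard Gaussian noise, and let $\Theta=(\Theta_1,\Theta_2)$. By (G1), $I(B;\Theta_2|Y,\Theta_1)=o(N)$. Hence $I(B;\Theta|Y)=o(N)$, and Lemma 4 gives the first two claims. With $\mu=E[U|\Theta]$, (G1) gives $E\|U-\mu\|^2\le2I(B;\Theta)=o(N)$. ∎

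### E. The MMSE Jump

**Theorem 11.** No Gaussian-like sequence exists. Consequently, there is an $\varepsilon=\varepsilon(s,\beta)>0$ such that every constellation, in every dimension, satisfies
$$F\ge N(C-\varepsilon)\quad\Longrightarrow\quad E\|X-\hat x\|^2\le N(\rho-\varepsilon).$$

*Proof:* Suppose that a Gaussian-like sequence exists, and take $\Theta,H,\mu$ from Theorem 10. By (G3), we can construct $G\sim\gamma$, independent of $\Theta$, with $Y\approx G$.

*Step 1: The matrix $H$ can be taken bounded.* Put $R^2=(2+s)/(2\beta)$. Let $\Pi$ project onto the left singular vectors of $H$ with singular values above $R$. Then
$$E\|\Pi X\|^2\le E\|\Pi Y\|^2\le(1+s)E\operatorname{rank}\Pi+o(N).$$
Let $K$ be the contraction that scales those singular values down to $R$ and vanishes on $\ker\Pi$. Apply (6) to $KH$, with $r=\pi$ and $\kappa=I(B;\Theta)$. Since $1-\pi_k^2\ge2\beta$,
$$E\|\Pi X\|^2\ge E\|KX\|^2\ge(2+s)E\operatorname{rank}\Pi-o(N).$$
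Thus $E\operatorname{rank}\Pi=o(N)$ and $\Pi X\approx0$. After multiplying $H$ and $\mu$ by $I-\Pi$, we may assume that $\|H\|_{\rm op}\le R$.

*Step 2: The columns of $H$ are short.* Draw $\tilde B$ from $(B,\Theta)$ by the $0$-coupling with $r=\pi$, using fresh randomness. Then $\tilde B$, $\Theta$, and $Z$ are independent. By (7),
$$\tilde Y:=H\tilde B+\mu+Z\approx Y\approx G. \tag{21}$$
For $h_k\ne0$, let $P_k$ be the law of $\langle h_k,\tilde Y\rangle/\|h_k\|$ given $\Theta$. Then
$$E\sum_k\|h_k\|^2\,\mathcal W\big(P_k,\mathcal N(0,1+s)\big)^2\le E\|H^{\mathsf T}(\tilde Y-G)\|^2=o(N). \tag{22}$$

The law $P_k$ is that of $\|h_k\|\tilde B_k$ plus an independent variable. For each $\alpha>0$, all such laws with $\alpha\le\|h_k\|\le R$ lie at distance at least $c_\alpha$ from $\mathcal N(0,1+s)$. Otherwise, a sequence of them would converge to this Gaussian law. The independent summands would be tight, and a subsequential limit would give a Gaussian variable with a nonconstant two-valued independent summand. This contradicts (G5).

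By (22), $E\sum_k\|h_k\|^4\le\alpha^2R^2N+o(N)$ for every $\alpha>0$. Hence
$$E\sum_k\|h_k\|^4=o(N). \tag{23}$$

*Step 3: Two variances disagree.* Computing the variance given $\Theta$ in (21) yields
$$E\sum_k(1-\pi_k^2)\|h_k\|^2=sN+o(N).$$
On the other hand, $X-\hat x\approx H(B-q)+\nu$, where $\nu$ is a function of $(Y,\Theta)$. By (3) and (6),
$$E\sum_k(1-q_k^2)\|h_k\|^2\le\rho N+o(N).$$
The two left sides differ by at most
$$2\big(E\|q-\pi\|^2\big)^{1/2}\Big(E\sum_k\|h_k\|^4\Big)^{1/2},$$
which is $o(N)$ by (1) and (23). Thus $s\le\rho=s/(1+s)$, a contradiction.

If the stated implication failed for every $\varepsilon$, suitable Cartesian powers of the counterexamples would form a Gaussian-like sequence. ∎

**Remark 1.** If $F=NC-o(N)$, then (G1) shows that the MMSE at each fixed SNR below $s$ is that of a Gaussian input, up to $o(N)$. Theorem 11 therefore gives a drop of order $N$ at the design SNR.

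## IV. The Gap to Capacity

### A. The Converse

The next theorem is the main result. Its proof lowers the SNR slightly, which raises the MMSE to its Gaussian value at almost no cost in GMI.

**Theorem 12.** For every $s>0$ and $\beta\in(0,1/2]$, there is a $c>0$ such that
$$\Delta_N\ge c\sqrt{N\log(N+1)}\qquad\text{for all }N\ge1.$$

*Proof:* Cartesian powers give $\Delta_{jN}\le j\Delta_N$. A bound for all large $N$ therefore makes every $\Delta_N$ positive, and it suffices to consider large $N$.

Suppose that a sequence of constellations has $F\ge NC-\Delta$, where $1\le\Delta=o(\sqrt{N\log N})$. Choose $\tau=\tau_N$ with
$$\Delta/(N\tau)\to0,\qquad N\tau^2=o(\log N).$$

*Step 1: A nearby SNR has Gaussian MMSE.* Let $Y_t=\sqrt tX+Z$. We have $I(B;Y_1)\ge NC-\Delta$ and $I(B;Y_{1-\tau})\le\frac N2\log(1+(1-\tau)s)$. By (G1),
$$\int_{1-\tau}^1\Big(\frac{Ns}{1+ts}-\operatorname{mmse}(X|Y_t)\Big)dt\le2\Delta.$$
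For some $t\in[1-\tau,1]$, the constellation $\sqrt t f$ thus has MMSE at least $\rho N-o(N)$. We will show that its GMI $F_t$ is at least $NC-o(N)$, which contradicts Theorem 11.

*Step 2: The bit metric concentrates.* For the original constellation, put
$$u_k=\frac{(q_k-\pi_k)(B_k-\pi_k)}{1-\pi_k^2},\qquad \iota=\sum_k\log(1+u_k)=\log\frac{Q_q(B)}{Q_\pi(B)},$$
$$\jmath=\log\frac{p(Y|X)}{\gamma(Y)}=NC+\frac{\|Y\|^2}{2(1+s)}-\frac{\|Z\|^2}2.$$
Since $D(P_Y\|\gamma)=E\jmath-I(B;Y)\le\Delta$, (G3) gives $E|\jmath-NC|\le c\sqrt{N\Delta}$. Also $Ee^{\iota-\jmath}=1$, so $E(\iota-\jmath)_+\le1$. As $E\iota=F$,
$$E|\iota-NC|\le2+2E|\jmath-NC|+\Delta=O(N^{4/5}).$$
Fix $\varepsilon\in(0,1)$ and define the events
$$\mathcal A=\{\|q-\pi\|^2\le4NC\},\qquad \mathcal E=\mathcal A\cap\{\iota\ge(1-\varepsilon)NC\}.$$
Since $\|q-\pi\|^2\le2E[\iota|Y]$, Markov's inequality gives $P(\mathcal E^c)=O(N^{-1/5})$.

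*Step 3: Changing the noise variance.* Let $P_t$ be the law of $(B,Y)$ when the noise variance is $1/t$, and let $E_t$ be its expectation. The GMI under $P_t$ is $F_t$. We keep $q$, $u_k$, $\mathcal A$, and $\mathcal E$ as the same functions of $(B,Y)$. A Gaussian integral gives
$$E\big[(dP_t/dP)^2\big]=\big(1-(1/t-1)^2\big)^{-N/2}=N^{o(1)}.$$
By the Cauchy–Schwarz inequality, $P_t(\mathcal E^c)\to0$.

Use the test posterior with mean $\pi_k+(1-\varepsilon)\mathbf 1_{\mathcal A}(q_k-\pi_k)$ for bit $k$. Nonnegativity of divergence gives
$$F_t\ge E_t\iota_\varepsilon,\qquad \iota_\varepsilon=\mathbf 1_{\mathcal A}\sum_k\log\big(1+(1-\varepsilon)u_k\big).$$
On $\mathcal E$, concavity gives $\iota_\varepsilon\ge(1-\varepsilon)^2NC$. On $\mathcal A$, we have $\sum_ku_k^2\le cN$, and therefore
$$\iota_\varepsilon\ge(1-\varepsilon)\sum_ku_k-c_\varepsilon N.$$
Let $r=E_t[B|Y,\mathbf 1_{\mathcal E}]$. As in (1), $E_t\|r-\pi\|^2\le2(NC+\log2)$. Hence
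$$\Big|E_t\Big[\mathbf 1_{\mathcal A\setminus\mathcal E}\sum_ku_k\Big]\Big|\le c\,E_t\big[\mathbf 1_{\mathcal A\setminus\mathcal E}\|q-\pi\|\,\|r-\pi\|\big]\le cN\sqrt{P_t(\mathcal E^c)}=o(N).$$
We conclude that $F_t\ge(1-\varepsilon)^2NC-o(N)$ for every $\varepsilon$, as required. ∎

### B. Rotated Hypercubes

In the matching construction, some bits select a rotation and are recovered reliably. The remaining bits select a vertex of the rotated hypercube and are sent uncoded. This division is in the spirit of hybrid digital–analog coding [19].

**Theorem 13.** Let $Y_0\sim\mathcal N(\sqrt s,1)$ and
$$V_{\rm h}=\operatorname{Var}\big(\log\cosh(\sqrt s\,Y_0)-\rho Y_0^2/2\big).$$
Constellations with equiprobable bits and constant energy achieve
$$NC-F\le(1+o(1))\sqrt{V_{\rm h}N\log N}.$$

*Proof:* Let $p$ be the scalar output density for the equiprobable input $\pm\sqrt s$, and let $I_{\rm b}$ be its mutual information. Let $\psi$ be the logarithm of the ratio of $p$ to the $\mathcal N(0,1+s)$ density. Under $p$, the function $\psi$ has mean $C-I_{\rm b}>0$, variance $V_{\rm h}>0$, and a finite moment generating function near zero.

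Fix $\varepsilon>0$ and put
$$\xi=N(C-I_{\rm b})-(1+\varepsilon)\sqrt{V_{\rm h}N\log N},\qquad n=\Big\lfloor\frac{\xi-2\log N}{\log2}\Big\rfloor.$$
Draw $2^n$ independent Haar orthogonal matrices $O_u$. Let $n$ bits select an index $U$, let $N$ further bits form $b\in\{-1,1\}^N$, and send $X=\sqrt s\,O_Ub$. Estimate $U$ as the unique $u$, if there is one, with
$$\psi_u(Y):=\sum_i\psi\big((O_u^{\mathsf T}Y)_i\big)>\xi.$$
For the true index, this is an i.i.d. sum. By Chernoff's bound, it fails the test with probability at most $N^{-(1+\varepsilon)^2/2+o(1)}$.

Let $p_a$ be the output density for an input uniform on the sphere of radius $a$. The Haar average of $e^{\psi_u(y)}$ is $p_{\sqrt{Ns}}(y)/\gamma(y)$. For fixed $y$, the quantity $e^{a^2/2}p_a(y)$ is proportional to an average of $\cosh(a\langle z,y\rangle)$ over unit vectors $z$, so it is nondecreasing in $a$. Moreover, $\gamma$ is the mixture of the $p_a$ with $a^2\sim s\chi_N^2$, and the range $a^2\in[Ns,Ns+1]$ has probability at least $c/\sqrt N$. Hence $p_{\sqrt{Ns}}\le c\sqrt N\,\gamma$.

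By Markov's inequality, some false index passes the test with probability at most $2^nc\sqrt Ne^{-\xi}\le cN^{-3/2}$. For some fixed choice of rotations, the error probability $P_{\rm e}$ thus satisfies $Nh_2(P_{\rm e})=o(\sqrt N)$.

By Fano's inequality, each index bit contributes at least $\log2-h_2(P_{\rm e})$ to $F$. When there is no error, $Y$ determines $U$. Conditioning on the error indicator therefore gives
$$I(b_i;Y)\ge I(b_i;Y|U)-h_2(P_{\rm e})-P_{\rm e}\log2,$$
where $I(b_i;Y|U)=I_{\rm b}$. Summing, $F\ge n\log2+NI_{\rm b}-o(\sqrt N)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

**Corollary 14.** For every $s>0$ and $\beta\in(0,1/2]$,
$$\frac{\Delta_N}N=\Theta\Big(\sqrt{\frac{\log N}N}\Big).$$
As $\varepsilon\to0$, the least dimension in which $F/N\ge C-\varepsilon$ is possible is $\Theta(\varepsilon^{-2}\log(1/\varepsilon))$. The least number of constellation points is $\exp\Theta(\varepsilon^{-2}\log(1/\varepsilon))$.

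*Proof:* Combine Theorems 12 and 13. The logarithm of the number of points is always at least $F$, and it is $O(N)$ in the construction. ∎

### C. Examples

**Example 1.** Let $V=s(s+2)/(2(1+s)^2)$ be the channel dispersion. By [9], there are block codes of log-size $NC-(1+\varepsilon)\sqrt{VN\log N}$ and error probability $N^{-(1+\varepsilon)^2/2+o(1)}$. Used as constellations, they give the bound of Theorem 13 with $V$ in place of $V_{\rm h}$.

As $s\to0$, we have $V\sim s$, whereas
$$\log\cosh(\sqrt s\,y)-\rho y^2/2=-\frac{s^2}{12}(y^4-6y^2)+O\big(s^3(1+y^6)\big)$$
gives $V_{\rm h}\sim s^4/6$. Rotated hypercubes thus lower the leading constant from about $\sqrt s$ to about $s^2/\sqrt6$.

**Example 2.** For the constellations of Theorem 13, the MMSE is at least $\operatorname{mmse}(X|Y,U)$, which is a positive constant times $N$. Near-capacity BICM constellations therefore need not be decodable, and the conclusion of Theorem 11 cannot be strengthened to a vanishing MMSE.

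## V. Conclusions

At every positive SNR, the best $N$-dimensional BICM constellations approach the Gaussian capacity at the exact order $\sqrt{(\log N)/N}$ per dimension (Corollary 14). No choice of alphabet size, geometry, or labeling improves this order. Nor does probabilistic shaping with bit probabilities in a fixed interval $[\beta,1-\beta]$. The obstruction is the MMSE jump of Theorem 11, from which a constellation must back off because the noise energy fluctuates.

The constant in Theorem 12 is not explicit, and the optimal leading constant is not determined here. The results concern the GMI of independent bits. They do not cover bit probabilities that tend to 0 or 1 with $N$, or dependent bits [20].

## Appendix: Properties of the Coupling

### A. Proof of Lemma 1

The variables $B_k-p_k$ are martingale differences with conditional variances $1-p_k^2$. Hence
$$E\|H(B-p)+\nu\|^2=E\sum_k(1-p_k^2)\|h_k\|^2+E\|\nu\|^2.$$
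We may assume that $E\|\nu\|^2<\infty$. By (4),
$$E\|H(p-r)\|^2\le2R^2\kappa,\qquad E\sum_k|p_k-r_k|\,\|h_k\|^2\le R\sqrt{2\kappa\sigma}. \tag{24}$$
Writing $B-r=(B-p)+(p-r)$ and expanding the square gives
$$\Big|E\|H(B-r)+\nu\|^2-E\sum_k(1-r_k^2)\|h_k\|^2-E\|\nu\|^2\Big|\le6R\sqrt{\kappa(\sigma+E\|\nu\|^2)}+2R^2\kappa.$$
The case $\nu=0$ proves (5). The inequality $6R\sqrt{\kappa E\|\nu\|^2}\le E\|\nu\|^2+9R^2\kappa$ proves (6).

The variables $B_k-\tilde B_k-(p_k-r_k)$ are also martingale differences, with conditional variances at most $4\delta+2|p_k-r_k|$. Now (7) follows from (24) and $\|x+y\|^2\le2\|x\|^2+2\|y\|^2$. ∎

### B. Proof of Lemma 2

Let $K_k$ be the channel that keeps a sign with probability $1-\delta$, and otherwise redraws it from the prior of $B_k$. Let $K=\prod_kK_k$. This channel does not depend on $Y$ or $\Theta$.

Consider two signs that equal $+1$ with probabilities $x$ and $y$, coupled as in Definition 3, and let $w=P(B_k=1)$. Given that the first is $+1$, the second is $-1$ with probability
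$$(1-\delta)\frac{(x-y)_+}x+\delta(1-y),$$
compared with $\delta(1-w)$ under $K_k$. The other case is symmetric. Since divergence is at most the $\chi^2$ distance, the average divergence of this conditional law from $K_k$ is at most
$$\frac4{\delta\beta}\Big(\frac{(x-y)_+^2}x+\frac{(y-x)_+^2}{1-x}+\delta^2(y-w)^2\Big),$$
where $0/0=0$. The first two terms in parentheses sum to at most
$$4\big[(\sqrt x-\sqrt y)^2+(\sqrt{1-x}-\sqrt{1-y})^2\big].$$
This is at most four times the divergence between the two signs, in either order. For a pair with means $p_k$ and $q_k$, the average divergence from $K_k$ is therefore at most
$$c\,d(p_k\|q_k)/\delta+c\delta(q_k-\pi_k)^2, \tag{25}$$
whichever sign is conditioned on.

The joint law of a $\delta$-coupling factors over $k$ in the order of construction, and so do both of its marginals. Both conditional laws thus factor into the one-step conditional laws just considered. By (1), (4), and (25),
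$$\begin{aligned}I(B^\circ;Y|B)&\le I(\tilde B;Y,\Theta|B)+I(B^\circ;Y|B,\tilde B)\\&\le E\log\frac{P(\tilde B|B,Y,\Theta)}{K(\tilde B|B)}+E\log\frac{P(B^\circ|\tilde B,Y)}{K(B^\circ|\tilde B)}\\&\le c(\delta N+T_\Theta/\delta).\end{aligned} \tag{26}$$

Put $U=f(B^\circ)-f(B)$. The pairs $(B,Y)$ and $(B^\circ,Y)$ have the same law, so $E\|Z-U\|^2=E\|Z\|^2$. Hence
$$E\|U\|^2=2E\langle Z,U\rangle\le2\big(E\|U\|^2\big)^{1/2}\big(E\|E[Z|B,B^\circ]\|^2\big)^{1/2}.$$
A law with mean $z$ has divergence at least $\|z\|^2/2$ from the standard Gaussian law. Since $Z$ is independent of $B$,
$$E\|E[Z|B,B^\circ]\|^2\le2I(B,B^\circ;Z)=2I(B^\circ;Y|B).$$
Thus $E\|U\|^2\le8I(B^\circ;Y|B)$, and (26) completes the proof. ∎
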